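\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionG}{Assumption 5$'$}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}

\title{A Short Proof of Existence and Uniqueness for a First-Order\\ Mean-Field Game with Mixed Boundary Conditions}
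\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alharbi, Ashrafyan, and Gomes studied a stationary first-order mean-field game with prescribed inflow on one part of the boundary and a one-sided exit condition on the other. They showed that weak solutions exist, that they correspond exactly to the minimizers of a convex functional, and that the density is unique, as is the gradient of the value function where the density is positive. We derive all of this from one Poincar\'e inequality and one energy identity. The argument uses no construction of a normal trace operator, no monotone operator, and no penalization. It also allows the inflow to change sign, provided its integral is positive. An appendix, not used in the proof, explains why the boundary conditions must be tested up to the interface between entrance and exit.
\end{abstract}

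\section{Introduction}

This paper gives a short proof of the main results of Alharbi, Ashrafyan, and Gomes~\cite{AAG} on a stationary mean-field game (MFG) in which agents arrive through one part of the boundary and leave through another. Their problem is the following.

\begin{problem}[\textbf{The mean-field game}]\label{p1}
Let $\Omega\subset\R^d$ be a bounded connected open set with $C^1$ boundary $\Gamma$ and outer normal $\nu$. Let $\Gamma_D,\Gamma_N\subset\Gamma$ be disjoint, nonempty, and relatively open, with $\Gamma=\overline\Gamma_D\cup\overline\Gamma_N$. Given a Hamiltonian $H$, a coupling $g$, an inflow $j$, and an exit cost $\psi$, find $(m,u)$ such that
\begin{equation}\label{mfg}
\begin{cases}
H(x,Du)=g(m)&\text{in }\Omega,\\
-\Div(mD_pH(x,Du))=0&\text{in }\Omega,
\end{cases}
\end{equation}
and
\begin{equation}\label{bc}
\begin{cases}
mD_pH(x,Du)\cdot\nu=j&\text{on }\Gamma_N,\\
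mD_pH(x,Du)\cdot\nu\le0,\quad u\le\psi&\text{on }\Gamma_D,\\
(\psi-u)\,mD_pH(x,Du)\cdot\nu=0&\text{on }\Gamma_D.
\end{cases}
\end{equation}
\end{problem}

Here $m$ is the density of agents, $u$ is their value function, and $-mD_pH(x,Du)$ is their flux. Nobody enters through $\Gamma_D$. The last line of \eqref{bc}, the contact-set condition, lets agents leave only where $u=\psi$.

\subsection{Background and prior work}

MFGs were introduced by Lasry and Lions~\cite{LL} and by Huang, Malham\'e, and Caines~\cite{HMC}. First-order games with local coupling have been solved by convex optimization~\cite{CG} and by monotonicity methods~\cite{FGT,FGU}.

We know of two treatments of Problem~\ref{p1}. The original one~\cite{AAG} eliminates $m$ and applies the direct method to a functional of $u$. Minimizing sequences are bounded in two stages, first with a Poincar\'e inequality for $(u-\psi)_+$ and then with a second one involving the inflow. The boundary conditions are recovered by four successive variations and a normal trace theorem, which is proved by smoothing vector fields and lifting boundary data. Uniqueness is a separate argument, based on the monotonicity of an operator acting on $(m,u)$. More recently, Alharbi and Gomes~\cite{AG} gave another existence proof, for $\psi=0$. They add the exit flux as an unknown, penalize it, apply the Browder--Minty theorem on a quotient space, and remove the penalty.

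We keep the functional of \cite{AAG} and the direct method. The other ideas we borrow are classical. A sign condition on the total load restores coercivity in problems of Signorini type; this goes back to Fichera~\cite{F} and Lions and Stampacchia~\cite{LS} (see also \cite{BGT}). Minimizers of convex functionals are characterized by a variational inequality \cite[Ch.~II]{ET}, which on a cone is a complementarity problem~\cite{K}. Our uniqueness proof is a pointwise form of Mangasarian's observation that the gradient of a convex objective is constant on its set of minimizers~\cite{M}. Our contribution is the short route through these ideas to the results below.

\subsection{Main results}

The assumptions, the exponents $\beta$ and $\gamma$, and the notion of weak solution are given in Section~\ref{s2}. The variational problem of \cite{AAG} reads as follows.

\begin{problem}[\textbf{The variational problem}]\label{p2}
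Given a convex nondecreasing function $G$, minimize
\[
\cI[w]:=\int_\Omega G(H(x,Dw))\dx-\int_{\Gamma_N}jw\ds
\quad\text{over}\quad
\cU:=\{w\in W^{1,\gamma}(\Omega):w\le\psi\text{ on }\Gamma_D\}.
\]
\end{problem}

The next three statements contain Theorems 1.1--1.3 of \cite{AAG}. The first two together form the main result of that paper.

\begin{thm}\label{t1}
If Assumptions \ref{a1}--\ref{a4} and 5$'$ hold, then Problem~\ref{p2} has a minimizer.
\end{thm}

The proof is in Section~\ref{s3}. We split $w$ into its mean over $\Gamma_D$ and a part controlled by $Dw$. The constraint bounds this mean from above, and the inflow term bounds it from below.

\begin{thm}\label{t2}
Let Assumptions \ref{a1}--\ref{a5} and 5$'$ hold, with $G'(g(\mu))=\mu$ for all $\mu\ge0$. The weak solutions of Problem~\ref{p1} are exactly the pairs $(m,u)$ in which $u$ solves Problem~\ref{p2} and $m=G'(H(x,Du))$. In particular, a weak solution exists.
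\end{thm}

This is proved in Section~\ref{s4}. The point is that the derivative of $-\cI$ at a solution \emph{is} the exit flux, so that flux need not be constructed separately. The first-order expansion of $\cI$, identity \eqref{id} below, then gives lower semicontinuity and both directions of Theorem~\ref{t2}. Its equality case gives uniqueness (Section~\ref{s5}).

\begin{thm}\label{t3}
Let Assumptions \ref{a1}--\ref{a5} hold, and let $(m,u)$ and $(\eta,v)$ be weak solutions of Problem~\ref{p1}. Then:
\begin{enumerate}
\item $(\psi-u)\,\eta D_pH(x,Dv)\cdot\nu=(\psi-v)\,mD_pH(x,Du)\cdot\nu=0$ on $\Gamma_D$;
\item $m=\eta$ and $mD_pH(x,Du)=\eta D_pH(x,Dv)$ a.e.\ in $\Omega$;
\item if $H(x,\cdot)$ is strictly convex for a.e.\ $x$, then $Du=Dv$ a.e.\ in $\{m>0\}$.
\end{enumerate}
\end{thm}

\section{Assumptions, preliminaries, and weak solutions}\label{s2}

\subsection{Notation}

We write $W=W^{1,\gamma}(\Omega)$, $\gamma'=\gamma/(\gamma-1)$, $z_\pm=\max\{\pm z,0\}$, and $\|\cdot\|_\gamma$ for the norm of $L^\gamma(\Omega)$. Boundary values of functions in $W$ are traces, and are compared almost everywhere. The constant $C>0$ depends only on the data and may change at each occurrence.

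The proof uses the following textbook facts \cite[\S5.5, \S5.8.1, App.~D]{E}. The trace $W\to L^\gamma(\Gamma)$ is bounded. The Poincar\'e inequality $\|w\|_W\le C\|Dw\|_\gamma$ holds when $\int_\Omega w\dx=0$. Bounded sequences in $W$ have weakly convergent subsequences, and closed convex sets are weakly closed.

\subsection{Assumptions}

\begin{assumption}\label{a1}
The exponents satisfy $\alpha>1$, $\beta>0$, and $\gamma=\alpha(\beta+1)/\beta$.
\end{assumption}

\begin{assumption}\label{a2}
The inflow satisfies $j\in L^{\gamma'}(\Gamma_N)$ and $M:=\int_{\Gamma_N}j\ds>0$.
\end{assumption}

\begin{assumption}\label{a3}
The exit cost is the trace on $\Gamma_D$ of a function $\psi\in W$.
\end{assumption}

\begin{assumption}\label{a4}
The function $H\colon\Omega\times\R^d\to\R$ is measurable in $x$. For a.e.\ $x$, it is convex and $C^1$ in $p$, and $C^{-1}|p|^\alpha-C\le H(x,p)\le C|p|^\alpha+C$.
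\end{assumption}

\begin{assumption}\label{a5}
The function $g\colon[0,\infty)\to\R$ is continuous and strictly increasing, and $C^{-1}\mu^\beta-C\le g(\mu)\le C\mu^\beta+C$.
\end{assumption}

\begin{assumptionG}
The function $G\in C^1(\R)$ is convex and is constant on a half-line $(-\infty,z_0]$. For $z\ge z_0$, it satisfies $C^{-1}z_+^{1/\beta}-C\le G'(z)\le Cz_+^{1/\beta}+C$.
\end{assumptionG}

\begin{remark}
Each assumption follows from the one with the same number in \cite{AAG}. There, $j\ge0$ and $j\not\equiv0$, the Hamiltonian is always strictly convex, and two bounds involving $D_pH$ are also imposed.
\end{remark}

\subsection{The relation between \texorpdfstring{$g$ and $G$}{g and G}}\label{gG}

Under Assumption~\ref{a5}, $g$ is an increasing homeomorphism of $[0,\infty)$ onto $[g(0),\infty)$. Under Assumption~5$'$, $G'$ is nonnegative and nondecreasing. The relation $G'(g(\mu))=\mu$ therefore amounts to
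\begin{equation}\label{inv}
G'(z)=g^{-1}\big(\max\{z,g(0)\}\big)\qquad(z\in\R).
\end{equation}
When only $g$ is given, we let $G$ be a primitive of the right-hand side. It satisfies Assumption~5$'$ with $z_0=g(0)$, as one sees by solving the inequalities of Assumption~\ref{a5} for $\mu$.

\subsection{The energy identity}

Put $F(x,p)=G(H(x,p))$. Since $G$ is convex and nondecreasing, $F$ is convex in $p$. It is also $C^1$ in $p$, with $D_pF=G'(H)D_pH$.

\begin{lemma}\label{growth}
Under Assumptions \ref{a1}, \ref{a4}, and 5$'$, for a.e.\ $x$ and all $p$, and with $r=1+|p|$,
\[
C^{-1}r^\gamma-C\le F(x,p)\le Cr^\gamma,\qquad
0\le G'(H(x,p))\le Cr^{\alpha/\beta},\qquad
|D_pF(x,p)|\le Cr^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
Integrating the bounds on $G'$ gives $C^{-1}z_+^{1+1/\beta}-C\le G(z)\le Cz_+^{1+1/\beta}+C$ on $\R$. Since $1+H(x,p)_+$ is comparable to $r^\alpha$, the first two estimates follow. For the third, convexity gives $rD_pF(x,p)\cdot e\le F(x,p+re)-F(x,p)\le Cr^\gamma$ for every unit vector $e$.
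\end{proof}

Thus, for every $u\in W$, the energy $\cI[u]$ is finite, $G'(H(x,Du))\in L^{\beta+1}$, and $D_pF(x,Du)\in L^{\gamma'}$. In particular,
\begin{equation}\label{E}
E_u(\varphi):=\int_{\Gamma_N}j\varphi\ds-\int_\Omega G'(H(x,Du))\,D_pH(x,Du)\cdot D\varphi\dx
\end{equation}
is a bounded linear functional on $W$. Let
\[
R(x,p,q):=F(x,q)-F(x,p)-D_pF(x,p)\cdot(q-p)\ge0
\]
be the height of $F$ above its tangent plane (the Bregman divergence). Integrating this definition, we obtain
\begin{equation}\label{id}
\boxed{\;\cI[w]-\cI[u]=E_u(u-w)+\int_\Omega R(x,Du,Dw)\dx\qquad\text{for all }u,w\in W.\;}
\end{equation}

\subsection{Weak solutions}

\begin{definition}\label{weak}
A pair $(m,u)\in L^{\beta+1}(\Omega)\times W$ is a \emph{weak solution} of Problem~\ref{p1} if the following hold, where $E(\varphi):=\int_{\Gamma_N}j\varphi\ds-\int_\Omega mD_pH(x,Du)\cdot D\varphi\dx$.
\begin{enumerate}[label=(C\arabic*)]
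\item Almost everywhere, either $m>0$ and $H(x,Du)=g(m)$, or $m=0$ and $H(x,Du)\le g(0)$.
\item $E(\varphi)=0$ for all $\varphi\in W$ with $\varphi=0$ on $\Gamma_D$.
\item $u\le\psi$ on $\Gamma_D$, and $E(\varphi)\ge0$ for all $\varphi\in W$ with $\varphi\ge0$ on $\Gamma_D$.
\item $E(\zeta(\psi-u))=0$ for all $\zeta\in C^\infty(\overline\Omega)$.
\end{enumerate}
\end{definition}

By \eqref{inv},
\begin{equation}\label{C1}
\text{(C1) holds}\quad\Longleftrightarrow\quad m=G'(H(x,Du))\ \text{ a.e.}
\end{equation}
In that case $E$ is well defined and equals $E_u$.

\begin{remark}\label{reading}
This is the notion of solution used in \cite{AAG}, with the normal trace written out. Taking $\varphi\in C_c^\infty(\Omega)$ in (C2) shows that $J=mD_pH(x,Du)$ is divergence-free. The normal trace of such a field is the functional given by Green's formula, $\langle J\cdot\nu,\varphi\rangle=\int_\Omega J\cdot D\varphi\dx$. So (C2) is the transport equation together with the Neumann condition. It implies that $E(\varphi)$ depends only on $\varphi|_{\Gamma_D}$, and $E$ is the exit flux $-J\cdot\nu$ on $\Gamma_D$. Then (C3) and (C4) are the last two lines of \eqref{bc}. The products in Theorem~\ref{t3}(1) are understood as in (C4).

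We have made explicit two points that \cite[Definition~2.11]{AAG} leaves implicit and \cite[\S5.2]{AAG} uses. First, (C2) is part of the definition. Second, the sign condition may be tested against $\psi-w$ for every $w\in\cU$, so test functions need not vanish near the interface of $\Gamma_D$ and $\Gamma_N$. Appendix~\ref{app} shows that requiring them to vanish there either changes nothing or makes Theorem~\ref{t2} false.
\end{remark}

\section{The variational problem}\label{s3}

\begin{prop}\label{coer}
Under the hypotheses of Theorem~\ref{t1}, every set $\{w\in\cU:\cI[w]\le\lambda\}$ is bounded in $W$.
\end{prop}

\begin{proof}
Let $\bar w$ denote the mean of $w$ over $\Gamma_D$. Then
\begin{equation}\label{poin}
\|w-\bar w\|_W\le C\|Dw\|_\gamma .
\end{equation}
Indeed, neither side changes when a constant is added to $w$, and if $\int_\Omega w\dx=0$, then $|\bar w|\le C\|w\|_W\le C\|Dw\|_\gamma$. It follows that $\int_{\Gamma_N}jw\ds\le M\bar w+C\|Dw\|_\gamma$. By Lemma~\ref{growth},
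\[
\cI[w]\ge\big(C^{-1}\|Dw\|_\gamma^\gamma-C\|Dw\|_\gamma\big)+M(\bar\psi-\bar w)-C.
\]
The first term is bounded below and tends to infinity with $\|Dw\|_\gamma$. The second is nonnegative for $w\in\cU$. Since $M>0$, an upper bound on $\cI[w]$ bounds both $\|Dw\|_\gamma$ and $|\bar w|$, and hence $\|w\|_W$ by \eqref{poin}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t1}}]
The set $\cU$ is closed and convex, and it contains $\psi$. By Proposition~\ref{coer}, some minimizing sequence $u_n$ converges weakly to some $u\in\cU$. By \eqref{id}, $\cI[u_n]\ge\cI[u]+E_u(u-u_n)\to\cI[u]$, so $u$ is a minimizer.
\end{proof}

\section{The correspondence}\label{s4}

\begin{lemma}\label{opt}
Let $\mathcal K\subset W$ be convex. A function $u\in\mathcal K$ minimizes $\cI$ over $\mathcal K$ if and only if
\begin{equation}\label{vi}
E_u(u-w)\ge0\qquad\text{for all }w\in\mathcal K.
\end{equation}
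\end{lemma}

\begin{proof}
If \eqref{vi} holds, then $u$ is a minimizer by \eqref{id}. Conversely, let $u$ be a minimizer, $w\in\mathcal K$, and $w_t=u+t(w-u)$ for $0<t\le1$. Then \eqref{id} gives
\[
0\le E_u(u-w)+\int_\Omega t^{-1}R(x,Du,Dw_t)\dx.
\]
The integrand tends to $0$ a.e.\ as $t\to0$, because $F$ is differentiable in $p$. It lies between $0$ and $R(x,Du,Dw)\in L^1(\Omega)$, because $R(x,p,\cdot)$ is convex and vanishes at $p$. Dominated convergence yields \eqref{vi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t2}}]
By \eqref{C1}, both kinds of pairs have $u\in\cU$ and $m=G'(H(x,Du))$. Then $m\in L^{\beta+1}$ and $E=E_u$. By Lemma~\ref{opt}, it remains to show that (C2)--(C4) are equivalent to \eqref{vi} with $\mathcal K=\cU$.

Assume \eqref{vi}. If $\varphi\ge0$ on $\Gamma_D$, then $w=u-\varphi\in\cU$, so $E(\varphi)\ge0$. This is (C3), and applying it to $\pm\varphi$ gives (C2). If $\zeta$ is smooth and $|\zeta|\le1$, then $w=u\pm\zeta(\psi-u)\in\cU$, since $\psi-w=(1\mp\zeta)(\psi-u)$. This gives (C4) for such $\zeta$, and for all $\zeta$ by scaling.

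Conversely, (C3) and (C4) with $\zeta=1$ give, for every $w\in\cU$,
\[
E(u-w)=E(\psi-w)-E(\psi-u)=E(\psi-w)\ge0.\qedhere
\]
\end{proof}

\section{Uniqueness of solutions}\label{s5}

Suppose that a convex $C^1$ function $f$ satisfies $f(b)=f(a)+Df(a)\cdot(b-a)$. Then $b$ minimizes $y\mapsto f(y)-Df(a)\cdot y$, so $Df(b)=Df(a)$. If $f$ is strictly convex, then $b=a$. We apply this observation to $G$ and to $H$.

\begin{proof}[\textbf{Proof of Theorem~\ref{t3}}]
Define $G$ as in Section~\ref{gG}, and put $a=H(x,Du)$ and $b=H(x,Dv)$. By Theorem~\ref{t2}, $u$ and $v$ are minimizers, $m=G'(a)$, and $\eta=G'(b)$. Take $w=v$ in \eqref{id}. The left-hand side is zero and $E_u(u-v)\ge0$ by \eqref{vi}, so almost everywhere
\[
0=R(x,Du,Dv)=\big[G(b)-G(a)-G'(a)(b-a)\big]+m\big[b-a-D_pH(x,Du)\cdot(Dv-Du)\big].
\]
Both brackets are nonnegative by convexity. The first therefore vanishes, which gives $\eta=m$. The second vanishes where $m>0$. There we get $D_pH(x,Dv)=D_pH(x,Du)$, and also $Dv=Du$ if $H$ is strictly convex. This proves (2) and (3). Since the two fluxes coincide, (1) is the contact-set condition (C4) for $u$ and for $v$.
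\end{proof}

\begin{remark}
Part (1) is phrased in \cite{AAG} as an equality almost everywhere. We have shown that both products are the zero distribution. If the exit flux is a function $h\in L^1_{\rm loc}(\Gamma_D)$, the pointwise products also vanish a.e. To see this, let $\zeta\ge0$ be smooth, with support meeting $\Gamma$ only in $\Gamma_D$, and approximate $(\psi-v)_+$ in $W$ by nonnegative smooth functions. Since $h\ge0$, Fatou's lemma and (C2) give $0\le\int_{\Gamma_D}\zeta(\psi-v)h\ds\le E(\zeta(\psi-v))=0$. The same holds with $u$ in place of $v$.
\end{remark}

\appendix
\section{The boundary conditions at the interface}\label{app}

The proofs above do not depend on this appendix, which supports the interpretation in Remark~\ref{reading}. We assume the hypotheses of Theorem~\ref{t2}.

Let $\Sigma=\Gamma\setminus(\Gamma_D\cup\Gamma_N)$. Let $\cT_D$ consist of the functions in $C_c^\infty(\R^d)$ whose support meets $\Gamma$ only in $\Gamma_D$, and define $\cT_N$ likewise. Call $(m,u)$ a \emph{local solution} if $u\in\cU$, (C1) holds, and
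\[
E(\varphi)=0\ \ (\varphi\in\cT_N),\qquad
E(\varphi)\ge0\ \ (0\le\varphi\in\cT_D),\qquad
E(\zeta(\psi-u))=0\ \ (\zeta\in\cT_D).
\]
This imposes \eqref{bc} in the sense of distributions on the open sets $\Gamma_N$ and $\Gamma_D$ separately. Every weak solution is a local solution, but a local solution may lose agents through $\Sigma$ without charging them the exit cost.

\begin{example}
Let $d=2$, $H=|p|^2/2$, and $g(m)=m$, so that $\gamma=4$. Let $\Omega\subset\{x_2>0\}$ be smooth, bounded, and convex, with $[-1,1]\times\{0\}\subset\Gamma$. Take $\Gamma_D=(0,1)\times\{0\}$, $\Gamma_N=\Gamma\setminus\overline\Gamma_D$, and
\[
\psi=2,\qquad j=\frac{x\cdot\nu}{2|x|^2}\ge0,\qquad u=\tfrac32|x|^{2/3},\qquad m=\tfrac12|x|^{-2/3}.
\]
Then $j$ is bounded, $u\in\cU$, (C1) holds, and $mDu=x/(2|x|^2)$. The divergence theorem on $\Omega\setminus B_\varepsilon(0)$ gives $E(\varphi)=\frac\pi2\varphi(0)$ as $\varepsilon\to0$. Hence $M=\pi/2$ and $(m,u)$ is a local solution. However, no pair $(m,u+c)$ is a weak solution, since (C3) requires $c\le\frac12$ and (C4) requires $c=2$. So no minimizer has gradient $Du$, although $m>0$ everywhere. Both Theorem~\ref{t2} and Theorem~\ref{t3} therefore fail for local solutions.
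\end{example}

\begin{prop}
Let $V$ be the closure in $W$ of the restrictions of functions in $C_c^\infty(\R^d\setminus\Sigma)$. If $V=W$, every local solution is a weak solution. If $V\ne W$, there is a local solution $(m,u)$ in which $u$ does not solve Problem~\ref{p2}.
\end{prop}

\begin{proof}
Suppose that $V=W$, and let $(m,u)$ be a local solution. Let $0\le\zeta_D\in\cT_D$ and $\zeta_N\in\cT_N$. Smooth approximation gives $E(\zeta_Nf)=0$ and $E(\zeta_Df_+)\ge0$ for all $f\in W$. If $f\ge0$ on $\Gamma_D$, then $\zeta_Df_-$ has zero trace, so it is a limit of functions in $C_c^\infty(\Omega)\subset\cT_N$. Thus $E(\zeta_Df)\ge0$ whenever $f\ge0$ on $\Gamma_D$.

Given such an $f$, choose $\varphi_k\in C_c^\infty(\R^d\setminus\Sigma)$ converging to $f$ in $W$, and let $f_k$ be the pointwise median of $0$, $f$, and $\varphi_k$. Then $0\le f_k\le f$ on $\Gamma_D$, and $f_k=0$ outside $\supp\varphi_k$. Also $f_k\to f$, because $\max$ and $\min$ are continuous operations on $W$. By a partition of unity, choose $\zeta_D,\zeta_N$ as above with $\zeta_D+\zeta_N=1$ on $\supp\varphi_k$. Then
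\[
0\le E(\zeta_Df_k)=E(f_k)\le E(\zeta_Df).
\]
In the limit, $E(f)\ge0$. For $f=\psi-u$ the right-hand side is zero, so $E(\psi-u)=0$. As in Section~\ref{s4}, these two facts give \eqref{vi} on $\cU$, and $(m,u)$ is a weak solution.

Now suppose that $V\ne W$. Nonnegative functions span $W$, so some $f\ge0$ lies outside $V$. For $k\ge1$, the set $\mathcal K_k=\cU\cap(\psi-kf+V)$ is nonempty, closed, and convex. The proof of Theorem~\ref{t1} gives a minimizer $u_k$ of $\cI$ over $\mathcal K_k$. For test functions in $\cT_D$ or $\cT_N$, the variations $\varphi$ and $\zeta(\psi-u_k)$ used in the proof of Theorem~\ref{t2} belong to $V$. Hence $(G'(H(x,Du_k)),u_k)$ is a local solution. But $\|u_k-\psi\|_W\ge k\operatorname{dist}(f,V)\to\infty$, while the solutions of Problem~\ref{p2} form a bounded set by Proposition~\ref{coer}.
\end{proof}

\end{document}
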